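\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Real{{\mathbb R}}
\def\body{{\mathcal B}}
\def\conf{{\mathtt{Conf}}}
\def\err{{\mathcal E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Betti numbers of hard spheres up to close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading order of the Betti numbers of $n$ hard disks or hard spheres in a box, in the thermodynamic limit. In dimension $d=2$ or $3$, at every density below close packing, and in every degree $j\sim\alpha n$ with $0<\alpha<d-1$, the Betti number is $n!\,e^{O(n)}$. Above degree $(d-1)n$ it is zero. Moreover, in each of the former degrees $n!\,e^{O(n)}$ independent classes die when the radius is decreased by $n^{-A}$, however large the constant $A$.
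\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of the configuration space of $n$ points in $\Real^d$ are classical. Much less is known when the points are replaced by balls of radius $r$ in a box $\body$. Write $\conf(n,r)$ for the space of such labelled non-overlapping configurations. Diaconis asked for its Betti numbers in \cite{Diaconis}.

The case of physical interest is the thermodynamic limit, in which $n\to\infty$ and the balls fill a fixed fraction $\phi$ of the box. The topological hypothesis (see \cite{FP}) proposes that phase transitions come from changes in the topology of the configuration space. With this in mind, Baryshnikov, Bubenik, and Kahle \cite{BBK} showed that the topology of $\conf(n,r)$ can change only at radii admitting a mechanically balanced configuration. They located the first change, at $r$ of order $1/n$, where the density tends to zero. Critical points for a few particles have been computed \cite{CGKM}, and it has been suggested that their accumulation in a narrow range of densities signals a transition \cite{EM}.

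Asymptotic results are known for two more combinatorial models. Alpert, Kahle, and MacPherson treated disks in an infinite strip \cite{AKM1}. They call a choice of parameters and degree homologically {\em solid} if the homology vanishes, {\em gas} if it agrees with that of points, and {\em liquid} otherwise. For $n$ unit squares in a $p\times q$ rectangle, homology vanishes above degree $pq-n$ \cite{ABKMS}, so the solid regime takes over as the density approaches its maximum. Within an explicit region of densities and degrees, the Betti numbers of hard squares grow like $n!$ \cite{AKM2}.

Here we find the corresponding phase diagram for round balls in a box, for $d=2$ and $d=3$. Let $\phi_2=\pi/\sqrt{12}$ and $\phi_3=\pi/\sqrt{18}$ be the close packing densities \cite{Hales}. Theorem~\ref{thm:main} says that along {\em any} sequence with density tending to $\phi\in(0,\phi_d)$ and $j/n\to\alpha\in(0,d-1)$,
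\[
\log\beta_j[\conf(n,r)]=n\log n+O(n).
\]
If $\phi>\phi_d$ or $\alpha>d-1$ there is no homology. So, in contrast with squares, the liquid regime fills the whole rectangle of possible parameters. We also show that the topology changes in every interval of radii of length $n^{-A}$, at every density below close packing.

The proof constructs a balanced configuration which is almost close packed, although almost every ball in it touches only two others. We detect homology by pairing a sphere with a convex body, as was done for a single chain of balls in \cite{BBK}. Orbiting pairs, and the counting of labellings by splitting a cocycle into components, come from \cite{AKM2}. The use of the quadratic energy of a stress goes back to Connelly \cite{Connelly}.

\section{Upper bounds}

Fix a rectangular box $\body\subset\Real^d$. Homology has rational coefficients. We rescale so that the balls have diameter $1$, and identify balls with their centers. These range over a box
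\[
Q=[0,L_1]\times\dots\times[0,L_d].
\]
A {\em packing} is a tuple of points at mutual distances at least $1$, and $\conf_m(Q)$ is the space of packings of $m$ points in $Q$. Thus $\conf(n,r)=\conf_n(Q)$. Put $L=L_1$. In the thermodynamic limit all the $L_i$ are of order $n^{1/d}$.

\begin{lemma}\label{lem:vanish}
If $j>(d-1)n$ then $H_j(\conf_n(Q))=0$.
\end{lemma}

\begin{proof}
Forget the first coordinate of every ball. On a fiber of this map to $\Real^{(d-1)n}$, each non-overlap condition is vacuous or has the form $|x_a-x_b|\ge c_{ab}>0$. So the fiber is a disjoint union of compact convex sets. The map is proper, so its Leray spectral sequence is concentrated in one row. Sheaf cohomology on $\Real^{(d-1)n}$ vanishes above degree $(d-1)n$.
\end{proof}

\begin{lemma}\label{lem:upper}
If all $L_i=O(n^{1/d})$, the sum of the Betti numbers of $Y=\conf_n(Q)$ is at most $n!\,e^{O(n)}$.
\end{lemma}

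\begin{proof}
We use the following bound from \cite{BPR}. Suppose a subset of $\Real^k$ is obtained by unions and intersections from non-strict inequalities in $s$ polynomials of degree at most $2$. Then its Betti numbers sum to at most
\[
\sum_{i=0}^k\sum_{l=0}^{k-i}\binom sl 6^l\cdot2\cdot3^{k-1}=e^{O(s+k)}.
\]
Cut $Q$ into a grid of $O(n)$ boxes of diameter at most $1$. The product complex on $Q^n$ has $n!\,e^{O(n)}$ closed faces $F$. If $F$ meets $Y$, then all but $O(n)$ of the non-overlap conditions hold identically on $F$. So $Y\cap F$ and $Y\cap\partial F$ have total Betti number $e^{O(n)}$. Filtering by skeleta bounds $\dim H_*(Y)$ by $\sum_F\dim H_*(Y\cap F,Y\cap\partial F)$.
\end{proof}

\section{Cycles from balanced configurations}

Our cohomology classes come from the following observation.

\begin{lemma}\label{lem:class}
Let $Y\subset\Real^N$ be compact, let $W$ be an affine subspace of codimension $j$, and let $\Sigma$ be open and closed in $Y\cap W$. There is a class in $H^j(Y)$ which counts with signs the intersections with $\Sigma$ of any smooth cycle in $Y$ that is transverse to $W$ along $\Sigma$.
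\end{lemma}

\begin{proof}
Choose $U$ open in $Y$ with $U\cap W=\Sigma$. Take the image of a generator under
\[
H^j(\Real^N,\Real^N-W)\to H^j(U,U-\Sigma)\cong H^j(Y,Y-\Sigma)\to H^j(Y).\qedhere
\]
\end{proof}

Call a compact convex set $D\subset\Real^{dm}$ a {\em barrier} if its relative boundary misses $\conf_m(Q)$. A {\em dual cycle} is a smooth map from a closed oriented manifold of complementary dimension to $\conf_m(Q)$ which meets $D$ exactly once, transversally.

We obtain barriers from balanced packings which are slightly too long for $Q$. Let $X=(X_1,\dots,X_m)$ be a packing in
\[
Q_\epsilon=[0,L_1+\epsilon]\times[0,L_2]\times\dots\times[0,L_d],\qquad \epsilon>0.
\]
A {\em contact} is a pair of balls at distance $1$, or a ball together with a facet of $Q_\epsilon$ containing it. Let $E$ be the number of contacts. Define $R:\Real^{dm}\to\Real^E$ by
\[
(Rz)_e=\langle X_a-X_b,z_a-z_b\rangle\qquad\text{or}\qquad (Rz)_e=\langle\nu,z_a\rangle
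\]
in the two cases, where $\nu$ is the inward unit normal of the facet. If $\sigma\in\Real^E$ is regarded as a system of repulsive forces, then $R^T\sigma$ lists the net forces on the balls.

A family of such packings, with $L\to\infty$, is a {\em frame} if the following hold with positive constants $c,C$ independent of $L$.
\begin{itemize}
\item[(F1)] The contact graph is connected and meets every facet. There is a stress $\omega\in[c,C]^E$ with $R^T\omega=0$.
\item[(F2)] For every $\sigma\in\Real^E$ there is $\kappa\in\Real$ with
$\|\sigma-\kappa\omega\|_\infty\le C\sqrt L\,\|R^T\sigma\|_2$.
\item[(F3)] Apart from contacts, balls are at distance at least $1+c/L$ from each other and at least $c/L$ from the facets.
\item[(F4)] There are balls $a,b$ at distance $1+\beta$, where $\beta\asymp L^{-2/3}$. Ball $a$ has exactly two contacts, and they are collinear. Some unit vector $\zeta$ perpendicular to them makes an angle $o(1)$ with $X_b-X_a$.
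\end{itemize}

\begin{proposition}\label{prop:frame}
Let $d\le3$, and let $X$ be a frame with $\epsilon\le L^{-30}$. For large $L$ there are a barrier $D$ of codimension $dm-E$ and a dual sphere $S$, which bounds a disk in $\conf_m(Q_\epsilon)$. The barrier, the sphere and the disk lie within distance $o(1)$ of $X$.
\end{proposition}

\begin{proof}
By (F1) and (F2), the image of $R$ is $\omega^\perp$. If $u\perp\ker R$, write $u=R^T\sigma$. Then $\|u\|_2^2=\langle\sigma-\kappa\omega,Ru\rangle$, so (F2) gives
\begin{equation}\label{eq:inverse}
\|u\|_2\le C\sqrt L\,\|Ru\|_1 .
\end{equation}

Regard $\zeta$ as a displacement of ball $a$ alone, so that $\zeta\in\ker R$. Set
\[
D=\{X+t\zeta+u:\ 0\le t\le2\beta,\ u\perp\ker R,\ \|u\|_2\le\beta\}.
\]
This has dimension $1+(E-1)=E$. Suppose $X+z\in D\cap\conf_m(Q)$, with $z=t\zeta+u$. For a contact between balls $i$ and $i'$ we have $(Ru)_e\ge-\frac12|z_i-z_{i'}|^2$. For a contact with a facet we have $(Ru)_e\ge0$. So the negative entries of $Ru$ have total size $O(\|z\|_2^2)$. Since $\langle\omega,Ru\rangle=0$, the positive entries do too. By \eqref{eq:inverse},
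\[
\|u\|_2\le C'\sqrt L\,(t^2+\|u\|_2^2).
\]
Now $\beta\sqrt L\to0$, so $\|u\|_2=o(\beta)$. If $t=0$ the inequality forces $u=0$, which is impossible because $X$ does not fit in $Q$. If $t=2\beta$, balls $a$ and $b$ are at distance $1-\beta+o(\beta)<1$. Hence $D$ is a barrier.

Next let $v$ be a unit vector in $\ker R$. Put $q_e=\frac12|v_i-v_{i'}|^2$ for contacts between balls, and $q_e=0$ for the others. Let $\mu=\sum\omega_eq_e/\sum\omega_e$. Each of the $d$ coordinates of $v$ vanishes at some ball lying on a facet. By connectivity and Cauchy--Schwarz, $1\le2dm^2\sum q_e$. Since $m=O(L^3)$, this gives $\mu\ge c'L^{-9}$. Also $\sum q_e=O(1)$.

The vector $(\mu-q_e)_e$ is orthogonal to $\omega$, so it equals $Ru(v)$ for a unique $u(v)\perp\ker R$. By \eqref{eq:inverse}, $\|u(v)\|_2=O(\sqrt L)$. Consider
\[
X+\tau v+\tau^2u(v),\qquad 0\le\tau\le L^{-10}.
\]
Here the squared distance between two balls formerly in contact is at least
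\[
1+2\tau^2\mu-O(\tau^3\sqrt L)\ge1.
\]
A ball formerly on a facet has moved inward by $\tau^2\mu$. The remaining constraints hold by (F3). So these configurations form a disk in $\conf_m(Q_\epsilon)$.

Its boundary $S$, where $\tau=L^{-10}$, lies in $\conf_m(Q)$, because there $\tau^2\mu>\epsilon$. Projecting to $\ker R$ shows that $S$ meets $D$ only at $v=\zeta$, and transversally.
\end{proof}

\section{Stress graphs of high density}\label{sec:frame}

Both the triangular and the face-centered cubic packings consist of parallel lines of touching balls. We will move the lines slightly apart. Half of them become slightly bent {\em chains}, running from wall to wall. The other half are cut into long straight {\em rods}, whose ends are wedged between the chains.

For $d=3$, chains and rods lie in alternate planes $z=\mathrm{const}$, spaced by $a/2$, where $a$ is slightly greater than $1$. We first describe their projection to the $(x,y)$-plane. Put
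\[
\lambda=1\quad(d=2),\qquad \lambda=\sqrt{1-a^2/4}\quad(d=3),\qquad h=\sqrt{\lambda^2-1/4}.
\]
A chain ball touches a neighboring rod ball when their projections are at distance $\lambda$. Note that $h=\sqrt3/2$ for $d=2$, and that $h$ is close to $1/\sqrt2$ for $d=3$.

\subsection{A single cell}

Let $\delta>0$ be small and let $K$ be a large integer. In this subsection implied constants are absolute. Define $\theta$ by $K\sin\theta=\delta$, and put $\chi=K(1-\cos\theta)\le\delta^2/K$ and
\[
w=h+\delta+\sqrt{\lambda^2-(1/2-\chi)^2}=2h+\delta+O(\delta^2).
\]
The {\em inner rod} consists of the points $(x,0)$ with $x\in\mathbb Z+\frac12$ and $|x|\le K+\frac32$. The {\em outer rod} consists of the points $(x,w)$ with $x\in\mathbb Z+\frac12$ and $|x|\le K-\frac12$. Between them, the chain begins with
\begin{align*}
p_i&=(i\cos\theta,\ h+i\sin\theta), && 0\le i\le K,\\
p_{K+i}&=p_K+i(\cos\psi,-\sin\psi), && i=1,2.
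\end{align*}
We choose $\psi$ so that $p_{K+2}$ touches the end of the inner rod:
\[
(2\cos\psi-\tfrac32-\chi)^2+(h+\delta-2\sin\psi)^2=\lambda^2.
\]
The implicit function theorem gives a solution $\psi=\delta/2+O(\delta^2)$. Write $p_{K+2}=(x_*,\frac12+g)$. Then $x_*=K+2+O(\delta^2)$ and $g=h-\frac12+O(\delta^2)\in(0.2,0.4)$.

From $p_{K+2}$ the chain continues with a {\em tail} of $k$ unit steps in the direction $(\cos\gamma,-\sin\gamma)$, where $k\sin\gamma=g$. The tail ends at height $\frac12$. We only use $k$ large enough that $\gamma\le\delta/4$.

Reflect this figure in both coordinate axes. The result is a {\em cell}, with two chains and three rods. Its height is $2w$, and its length is
\[
\Lambda(k)=2x_*+2\sqrt{k^2-g^2}.
\]
The two chains touch each other at the ends of their tails. We call the copies of $p_0$ {\em centers}, and the copies of $p_K$ and $p_{K+2}$ {\em kinks}.

\begin{lemma}\label{lem:cell}
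For small $\delta$, the ball $p_0$ touches the two middle balls of the inner rod, $p_K$ touches the end of the outer rod, and $p_{K+2}$ touches the end of the inner rod. Up to reflection, all other distances between chain balls and rod balls in the projection exceed $\lambda$.
\end{lemma}

\begin{proof}
The contacts hold by construction. For $i\le K$, the horizontal distance from $p_i$ to any rod ball is at least $\frac12-i(1-\cos\theta)\ge\frac12-\chi$. For $1\le i\le K$, the squared distance to a ball of the inner rod is therefore at least
\[
\lambda^2+i\bigl(2h\sin\theta-(1-\cos\theta)\bigr)>\lambda^2.
\]
For $i<K$, the vertical distance to the outer rod exceeds $\sqrt{\lambda^2-(1/2-\chi)^2}$. The ball $p_{K+1}=(K+1,h+\delta/2)+O(\delta^2)$ clears the inner rod. All remaining pairs are at horizontal distance greater than $1$.
\end{proof}

\subsection{Filling the box}

Fix a small $\delta_0>0$, a large $K$, and integers $p\ge1$ and $\ell\ge2$. If $d=3$, fix also $a_0$ slightly greater than $1$. These do not depend on $L$. A cell with $k=k_0:=\lceil2/\delta_0\rceil$ is {\em standard}.

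Place cells end to end, identifying the last balls of adjacent tails, to form a {\em row} starting at $x=0$. Stack $p$ copies of the row, identifying adjacent outer rods, to form a {\em band}. Take $P$ copies of the band, separated by vertical gaps of height $\ell$. Across each gap, join the facing ends of outer rods by straight {\em struts} of $\ell$ unit steps. Join the ends of the lowest and highest rods to the facets $y=0$ and $y=L_2$ by struts of one step. This requires
\[
L_2=2+2Ppw+(P-1)\ell .
\]

For $d=3$, put a copy of the chains at each {\em level} $z=1+ia$, $0\le i\le M$, where $L_3=2+Ma$. Put a copy of the rods and struts midway between each two consecutive levels. Finally, next to each center and kink of levels $0$ and $M$, add the ball which is its projection to the nearby facet $z=0$ or $z=L_3$.

As $L\to\infty$ we choose $M$ so that $a\to a_0$. Since $\partial w/\partial\delta\ge1$, we can then choose $P$ and $\delta\to\delta_0$ so that the equation for $L_2$ holds exactly. It remains to fit the length of the row.

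\begin{lemma}\label{lem:tune}
For every $B$ and all large $L$, the tail lengths can be chosen so that
\begin{enumerate}
\item the row has length $L+\epsilon$, with $0<\epsilon\le L^{-B}$;
\item the largest tail length is $\lceil L^{2/3}\rceil$, and the nonstandard cells have total length $O(L^{2/3})$;
\item the first and last cells are standard, and no two nonstandard cells are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\lceil L^{1/8}\rceil$. For $s\ge2$, let $d_s$ be the absolute value of the $s$-th forward difference of $\Lambda$ at $H$. The Laurent expansion $\Lambda(k)=2x_*+2k-g^2/k-\cdots$ shows that $d_s\asymp H^{-s-1}$.

A {\em switch} of order $s$ is a group of $2^{s-1}$ cells with two settings. The tail lengths are $H+i$ with multiplicity $\binom si$, where $i$ is even in one setting and odd in the other. The total lengths in the two settings differ by $d_s$.

Put $d_1=\Lambda(k_0)$, and fix $s_1$ with $d_{s_1}\le L^{-B}$. For each $2\le s\le s_1$ take $\lceil d_{s-1}/d_s\rceil+1$ switches of order $s$, in their shorter setting. These have total length $O(H^4)=O(L^{1/2})$. Add one cell with $k=\lceil L^{2/3}\rceil$. Then add standard cells until the length lies in $(L-d_1,L]$, and arrange the cells as in (3).

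For $s=2,\dots,s_1$ in turn, flip switches of order $s$ until the length lies in $(L-d_s,L]$. Finally flip one more switch of order $s_1$.
\end{proof}

Call the resulting configuration $X$. By Lemma~\ref{lem:cell} and the inequalities $2h>1$ and $a>1$, it is a packing in $Q_\epsilon$ with only the contacts we have described. Its other clearances are bounded below independently of $L$, except between opposite tails, where they are at least $g/\lceil L^{2/3}\rceil$. This gives (F3).

For (F4), take the next to last ball of a longest tail and its mirror image in the other chain of the cell. They are at distance $1+2g/\lceil L^{2/3}\rceil$, and $\zeta$ is the normal to the tail in the $(x,y)$-plane.

\subsection{Stresses}

\begin{lemma}\label{lem:F1}
For $\delta_0$ small and $K$ large, $X$ satisfies {\rm(F1)}.
\end{lemma}

\begin{proof}
The graph is connected and meets all facets by construction. To define $\omega$, first let $d=2$, and give every tail a force with horizontal component $1$.

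The three forces on $p_{K+2}$ point at angles $-\psi$, $\pi-\gamma$, and approximately $\arctan2h$. Since $\gamma<\psi$, they balance with unique positive magnitudes. The forces on $p_K$ point at angles $\theta$, $\pi-\psi$, and approximately $-\arctan2h$, and the same holds. The forces along the chain are then $1+O(\delta)$, and those between kinks and rods are of order $\delta$. The center is balanced by two equal forces of order $\delta/K$ from the inner rod. The implied constants here are absolute.

At the end of a rod the vertical forces cancel by symmetry, or are taken up by a strut. What remains compresses the rod, with a force of order $\delta$. The centers reduce the force in the middle edge of an inner rod by $O(\delta/K)$, so it stays positive.

Where two tails meet, the contact with the opposite chain carries the force $\tan\gamma+\tan\gamma'$. This is bounded below because one of the two cells is standard. At the end of a chain that contact carries $\tan\gamma$, and the facet carries $1$. So all forces are bounded above and below independently of $L$.

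For $d=3$, make the same calculation in the projection, and share each force between a chain and a rod equally between the two neighboring planes of rods. At levels $0$ and $M$ use half the forces in the chains, and let the added balls take up the $z$-components. Each rod then receives equal forces from its two sides.
\end{proof}

\begin{lemma}\label{lem:F2}
$X$ satisfies {\rm(F2)}, and so is a frame.
\end{lemma}

\begin{proof}
Let $f=R^T\sigma$ and $\err=\sqrt L\,\|f\|_2$. Constants may now depend on the fixed parameters.

Call a ball {\em simple} if its contact directions satisfy exactly one linear relation. The following are simple: balls with two collinear contacts, kinks, ends of tails, all rod ends when $d=2$, and rod ends carrying a strut when $d=3$. At each of them, all but one of the directions are uniformly linearly independent. So the ratios $\sigma_e/\omega_e$ at such a ball $b$ agree up to $O(|f_b|)$.

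When $d=3$, consider one of the other rod ends, or a middle ball of an inner rod. It touches four chains, and its other contacts are parallel to the $x$-axis. The $y$- and $z$-components of the net force give:
\begin{equation}\label{eq:diag}
\text{diagonally opposite contacts at $b$ have equal $\sigma$, up to $O(|f_b|)$.}
\end{equation}
They also have equal $\omega$.

Say that two contacts are {\em linked} if they meet at one of the simple balls listed above, or are diagonally opposite at a rod end. The centers cut the chains into pieces, and along each piece consecutive contacts are linked. From the kinks of a piece, a bounded number of links leads to a piece of the next chain in the $y$-direction, through a rod end or a strut. So in $O(L)$ links we reach the lowest rods. Their ends are simple, so they link the two sides of a center, and also adjacent levels.

Thus all contacts along chains and struts, at kinks, and at ends of tails are joined to one another by paths of $O(L)$ links. A shortest path uses each ball a bounded number of times. By Cauchy--Schwarz, after subtracting a multiple of $\omega$ from $\sigma$, we have $\sigma_e=O(\err)$ on all these contacts. Working inward from the rod ends gives the same bound along all rods, except on the middle edges of inner rods.

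It remains to bound the other contacts at the centers, since the middle edges then follow from the equations at their endpoints. For $d=2$ a center has only two other contacts. They are independent, so we are done.

For $d=3$, fix a cell of the projection. Let $b_0,\dots,b_M$ be centers over it, at successive levels and on alternate sides of the inner rods. Two such sequences cover all these centers. For $i<M$, the ball $b_i$ touches two balls of the rod between levels $i$ and $i+1$. Let $\Delta_i$ be the value of $\sigma$ on the right contact minus that on the left, and put $\Delta_{-1}=0$. Let $T_i=O(\err)$ be the value of $\sigma$ on the left chain edge at $b_i$ minus that on the right.

Write $\approx$ for equality up to $O(\sum|f_b|)$, the sum being over balls within bounded distance of $b_i$. By \eqref{eq:diag}, the corresponding difference for the contacts of $b_{i+1}$ with the same rod is $\approx\Delta_i$. So the $x$-component of the force at $b_i$ gives
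\[
\Delta_{i-1}+\Delta_i\approx2T_i\cos\theta,\qquad 0\le i<M.
\]
In particular $\Delta_0$ and $\Delta_1$ are $O(\err)$.

For $1\le i\le M-2$, the left chain edges at $b_i$ and $b_{i+1}$ have equal $\omega$, and are joined by boundedly many links through the left end of the rod between them. The same holds on the right. Hence $T_i\approx T_{i+1}$, and so $\Delta_{i+1}\approx\Delta_{i-1}$. Summing and using Cauchy--Schwarz again gives $\Delta_i=O(\err)$ for every $i$.

At each center we have now bounded the difference within each pair of rod contacts. The $y$- and $z$-components of the force bound the sums of the pairs, and at levels $0$ and $M$ they also bound the contacts of the added ball.
\end{proof}

\section{Hard spheres in a box}

The bands of the frame will supply most of the homological degree. The remaining balls will be stored in the gaps between the bands, in bounded cages which keep their labels apart.

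\subsection{Cages}

The frame balls, and the posts defined below, are called {\em fixed} balls. A {\em cage} is a polyhedral region, of diameter bounded independently of $L$, whose boundary points all lie within $0.98$ of fixed balls. As long as each fixed ball is within $0.01$ of its nominal position, no other ball can lie on the boundary of a cage.

For $d=2$, two facing outer rods and the two struts joining them bound a cage, a rectangle of size $(2K-1)\times\ell$. No posts are needed.

For $d=3$, the same rectangle gives a tube in the $z$-direction, each of whose four walls is a rectangular grid of balls with spacings $1$ and $a$. We must divide it. A {\em pocket} is a point of the tube which touches four balls of its floor or ceiling; it is at distance $h$ from that wall. Let $q=\lfloor\ell^{3/4}\rfloor$. Join a floor pocket $O$ to the ceiling pocket
\[
O'=O+(0,\ \ell-2h,\ qa).
\]
For large $\ell$, the direction $u$ of this segment is close to the $y$-axis.

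Fix a small $b_0\le10^{-3}$. As $a$ ranges over $[1+b_0,1+2b_0]$, the length $|O'-O|$ varies by an amount of order $b_0\sqrt\ell$. So for large $\ell$ we may choose $a_0=1+b$ in this interval such that
\[
|O'-O|=N-e,
\]
where $N$ is an integer, and $e$ tends, as $L\to\infty$, to a positive limit as small as we please compared with $b^2/N$.

A {\em post} consists of $N+1$ balls, with nominal positions $O+iu$ for $0\le i<N$, and $O'$. Each post will have a {\em partner}, another post which is its translate by $(0,0,\pm a)$. Mark the ball $i=2$ or $i=3$ of the post, according to the parity of the level of $O$. Let $\nu$ be the unit normal to $u$ in the $(y,z)$-plane which points toward the partner.

Let $D'$ be the following convex set of positions of the post. The end balls are $O+v$ and $O'+v'$, with $|v|,|v'|\le b/10$. The others are $O+s_iu$ with $|s_i-i|\le b/10$, except that the marked ball is displaced further by $t\nu$, with $0\le t\le2b$. The codimension of $D'$ is $2N-3$.

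\begin{lemma}\label{lem:post}
Consider a collection of posts, each with a partner in the collection. Suppose their floor pockets are at mutual distances at least $a$, and at distance at least $3/2$ from the side walls of the tubes. For $b_0$ small and $\ell$, $L$ large, the product of the barrier $D$ of the frame with the sets $D'$ is a barrier. It has a dual cycle which is the product of $S$ with one sphere for each post. These spheres also stay clear of the disk bounded by $S$.
\end{lemma}

\begin{proof}
Consider a packing in the product. The frame balls are within $o(1)$ of their nominal positions. Let $n_1,\dots,n_4$ be the unit vectors to $O$ from the four balls it touches. Non-overlap gives $\langle n_i,v\rangle\ge-\frac12|v|^2-o(1)$. The $n_i$ span $\Real^3$, and $u$ is a combination of them with coefficients bounded below by a positive constant. Hence, for small $b$,
\[
\langle u,v\rangle\ge c|v|-o(1),\qquad\text{and likewise}\qquad-\langle u,v'\rangle\ge c|v'|-o(1).
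\]
Constants in this proof are absolute.

If consecutive balls of the post have offset $l_i$ perpendicular to $u$, their separation along $u$ is $1-l_i^2+\eta_i$ for some $\eta_i\ge0$. These separations sum to $N-e+\langle u,v'-v\rangle$, and $\sum l_i^2=2t^2+|v|^2+|v'|^2$. Therefore
\[
e+\tfrac c2(|v|+|v'|)+\sum\eta_i\le2t^2+o(1).
\]
So $t>0$, and $|v|$, $|v'|$ and all $|s_i-i|$ are $O(b^2)$. This holds for every post. If $t=2b$, the marked ball overlaps the ball of the partner with the same index, which is unmarked. Thus the packing is in the relative interior of the product.

For the sphere, put the end balls at $O+eu$ and $O'-eu$. Given a unit vector $(\xi_1,\dots,\xi_{N-1})$ in $(u^\perp)^{N-1}$, put $\xi_0=\xi_N=0$, and define $\tau>0$ by
\[
\sum_{i=0}^{N-1}\sqrt{1-\tau^2|\xi_{i+1}-\xi_i|^2}=N-3e.
\]
Give ball $i$ the perpendicular displacement $\tau\xi_i$, and let consecutive balls touch. All displacements are $O(\sqrt{eN})$, which is much smaller than $b$. So different posts do not overlap, and each post clears the frame by an amount bounded below independently of $L$. The sphere meets $D'$ only when $\xi$ is $\nu$ at the marked ball and zero elsewhere, and the intersection is transverse.
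\end{proof}

Measure $x$ from the middle of a tube, so that its pockets have integer $x$-coordinates. A {\em fence} at level $i$ has two partner posts for each integer $|x|\le K-2$. They start at levels $i,i+1$ if $x\equiv K\pmod2$, and at levels $i+2,i+3$ otherwise. Join the axes starting at levels $i+1$ and $i+2$ by flat strips, in order of $x$. Continue in the $x$-direction to the two side walls. This gives a surface separating the tube.

Every point of this surface, and of the walls, is within $0.98$ of a fixed ball. It suffices to check this, with strict inequality, in the limit where $a=1$ and $u$ is vertical.
\begin{itemize}
\item Points of the walls are within $1/\sqrt2$ of a ball. Points within $1/4$ of the floor or ceiling are within $3/4$ of a ball.
\item Other points of a strip between two posts are within $\sqrt{1/2+1/4}$ of a ball.
\item Other points of an end strip, at distance $s$ from the axis, have squared distance at most $\min\{s^2+\frac14,\ (\frac32-s)^2+\frac12\}\le\frac{17}{18}$ from a ball.
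\end{itemize}
We put a fence at every $K$-th level where one fits. The regions between consecutive fences are the cages.

\subsection{Betti numbers}

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, and let $\body\subset\Real^d$ be a rectangular box. Let $0<\phi<\phi_d$ and $0<\alpha<d-1$. There is a constant $C$ with the following property. Suppose $r=r(n)$ and $j=j(n)$ are such that the fraction of $\body$ filled by $n$ balls of radius $r$ tends to $\phi$, and $j/n\to\alpha$. Then for all large $n$,
\[
e^{-Cn}\,n!\le\beta_j[\conf(n,r)]\le e^{Cn}\,n!\,.
\]
Moreover, for every $A\ge1$ and all large $n$, the kernel of
\[
H_j(\conf(n,r))\to H_j(\conf(n,r-n^{-A}))
\]
has dimension at least $e^{-Cn}n!$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper}, it suffices to prove the last statement. Let $V$ be the volume of $Q$. Then $n/V\to\rho<\rho_d$, where $\rho_2=2/\sqrt3$ and $\rho_3=\sqrt2$. Let $\eta>0$ be small, and define $F\in(0,1)$ by
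\[
(d-1)F\rho_d=\alpha\rho-2\eta.
\]
Choose $b_0$ and $\delta_0$ small, then $K$ large compared with $k_0$, and then $p$ and $\ell$ large, with $2pw/(2pw+\ell)$ close to $F$. For $d=3$ choose $a_0$ as above. Build the frame, using Lemma~\ref{lem:tune} with $B=30+dA$, and build the cages.

Each standard cell contributes $8K+O(k_0)$ balls, counting one of its two outer rods. It occupies area $2w(2K+O(k_0))$, and for $d=3$ it is repeated with period $a$. So the number density in the bands is as close to $\rho_d$ as we wish. The struts and posts contain $O(V/K)$ balls, and the additional outer rods of the bands contain $O(V/p)$. Nonstandard cells account for $o(V)$. All but $O(V/K)$ frame balls have exactly two contacts, both with other balls, so $E=m+O(V/K)$. The implied constants here are absolute.

Let $m'$ be the number of fixed balls, and let $j'$ be the codimension of their barrier, given by Proposition~\ref{prop:frame} and Lemma~\ref{lem:post}. Our choices can therefore be made so that
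\[
|m'-F\rho_dV|\le\eta V,\qquad |j'-(d-1)F\rho_dV|\le\eta V.
\]
In particular $0\le j-j'\le4\eta V$. If $d=3$ and $j-j'$ is odd, add one more post at level $i-1$, next to a post of a fence at level $i$. This increases $j'$ by the odd number $2N-3$. So we may assume that $J=(j-j')/(d-1)$ is a nonnegative integer.

The cages are large in every direction, and they fill nearly all of the gaps. Intersecting them with a close packed lattice, we find at least $((1-F)\rho_d-\eta)V$ {\em sites}, at mutual distances at least $1$ and at distance at least $3$ from the fixed balls and the cage boundaries. The number of balls still to be placed is
\[
n-m'\ge\Bigl(\rho-\frac{\alpha\rho}{d-1}-O(\eta)\Bigr)V,
\]
and the number of sites exceeds $n-m'$ by at least $(\rho_d-\rho-O(\eta))V$.

For small $\eta$ we can therefore do the following. Choose $J$ sites at mutual distances at least $4$, and discard all other sites within distance $2$ of them. At each chosen site $o$, put an {\em orbiting pair} of balls $o\pm\xi/2$, with $\xi\in S^{d-1}$. Put the other $n-m'-2J$ balls at distinct remaining sites.

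Now fix a labelling $\pi$ of all the balls. The product of the dual cycle of the fixed balls with the $J$ spheres $S^{d-1}$ is a $j$-cycle $s_\pi$ in $\conf_n(Q)$. Let $\Sigma_\pi$ be the set of packings in $\conf_n(Q)$ in which
\begin{itemize}
\item the balls which $\pi$ designates as fixed lie in their barrier;
\item the difference vector of each designated pair is a positive multiple of $(1,0,\dots,0)$;
\item each ball which is not fixed lies in the cage to which $\pi$ assigns it.
\end{itemize}
The affine hull of the barrier, and the conditions that the difference vectors be parallel to the $x$-axis, define an affine subspace $W_\pi$ of codimension $j$. By the definitions of barrier and cage, $\Sigma_\pi$ is open and closed in $W_\pi\cap\conf_n(Q)$. Lemma~\ref{lem:class} gives a class $\sigma_\pi\in H^j(\conf_n(Q))$, and $\langle\sigma_\pi,s_\pi\rangle=\pm1$.

Call two labellings equivalent if they agree on the fixed balls and put the same set of labels in each cage. Throughout a cycle $s_{\pi'}$, only the corresponding fixed ball comes within $0.01$ of a given nominal position, and the other balls stay in their cages. So $s_{\pi'}$ misses $\Sigma_\pi$ unless $\pi$ and $\pi'$ are equivalent. Inequivalent labellings therefore give linearly independent classes. If cage $c$ holds $n_c$ balls that are not fixed, the number of equivalence classes is
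\[
\frac{n!}{\prod_cn_c!}\ge e^{-Cn}\,n!,
\]
because the $n_c$ are bounded, independently of $n$ and $A$.

Finally, replacing $S$ by the disk which it bounds shows that each $s_\pi$ is a boundary in $\conf_n(Q_\epsilon)$. In the original units this space is contained in $\conf(n,(1-2\epsilon)r)$, and $2\epsilon r\le n^{-A}$ for large $n$.
\end{proof}

Together with Lemmata \ref{lem:vanish} and \ref{lem:upper}, this gives the following.

\begin{corollary}
Let $d\in\{2,3\}$, and let the density tend to $\phi\in(0,\phi_d)$. The largest degree in which $\conf(n,r)$ has homology is $(d-1-o(1))n$, and its Betti numbers sum to $n!\,e^{O(n)}$. For $0<\alpha<d-1$, the degrees $j\sim\alpha n$ are eventually in the homological liquid regime.
\end{corollary}

\section{Concluding remarks}

Theorem~\ref{thm:main} limits the form which a topological hypothesis for hard spheres can take. The topology changes at all densities below close packing, including the low densities where the free energy is analytic \cite{LP}. The limiting range of degrees $j/n$ and the leading term of $\log\beta_j$ are also the same at all these densities. So none of these can locate a phase transition. The first quantity which might is $\frac1n\log(\beta_j/n!)$. We have shown that it is bounded, but we do not know whether it converges.

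The theorem does not cover degrees $j=o(n)$. In particular it does not settle the question in \cite{BBK} of whether some region has a connected configuration space at positive density. In higher dimensions, it would be interesting to know whether the homological dimension can drop below $(d-1-o(1))n$ before close packing, for instance if the densest packings contain no long lines of touching balls.

\end{document}
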